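\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\morph}[1]{\langle #1\rangle}
\newcommand{\reminder}[2]{\medskip\noindent\textbf{Reminder of Theorem~\ref{#1}.} \emph{#2}\medskip}

\title{Morphing Planar Graph Drawings One Contraction at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alamdari et al.\ proved that two topologically equivalent straight-line planar drawings of an $n$-vertex graph are joined by a planar morph with $O(n)$ unidirectional steps, computable in $O(n^3)$ time. We give a short elementary proof, with at most $6n$ steps. It is a single induction that contracts one edge of the given graph, whether or not that graph is connected. It needs no compatible triangulation, no rearrangement of components, no case analysis on degrees, and no theorem on convex or barycentric drawings.
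\end{abstract}

\section{Introduction}

A morph deforms one drawing of a graph continuously into another. We consider straight-line drawings that must remain planar throughout, and we want the motion to consist of few simple pieces. The usual piece is a \emph{unidirectional morph}, in which the vertices travel along parallel lines, each at its own constant speed.

Cairns~\cite{Cairns} showed in 1944 that equivalent drawings of a triangulation can be morphed into each other, and Thomassen~\cite{Thomassen} extended this to all plane graphs. Their morphs have exponentially many steps. Floater and Gotsman~\cite{FG} obtained morphs of triangulations by interpolating barycentric weights, but without piecewise-linear trajectories.

A series of papers, including~\cite{AFPR,BHL,Optimal}, led to the theorem of Alamdari et al.~\cite{Main} that $O(n)$ unidirectional morphs suffice for every plane graph. They also proved that this bound is optimal. Their algorithm first morphs both drawings until they have a common triangulation. For disconnected graphs this includes shrinking the components and routing them through a grid. It then contracts vertices of degree at most five, preparing each contraction with a convex drawing theorem of Hong and Nagamochi~\cite{HN}. Finally it perturbs the resulting degenerate motion into a morph.

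Kleist et al.~\cite{Kleist} and Klemz~\cite{Klemz} made this algorithm faster, reaching $O(n^2\log n)$ time. The main simplification that we know of is due to Erickson and Lin~\cite{EL}. Using Floater's version of Tutte's spring embedding theorem, they give a very short proof for $3$-connected graphs drawn with the same convex outer face. To obtain the full theorem from it, one still needs a reduction such as the one in~\cite[Section~4]{Main}.

\subsection{Main Result}

We reprove the main theorem of~\cite{Main} without reducing it to any special class of graphs.

\begin{theorem}\label{th:main}
Let $\Gamma$ and $\Gamma'$ be straight-line planar drawings of an $n$-vertex graph whose faces, outer face, and nesting of components agree. Then $\Gamma$ can be transformed into $\Gamma'$ by at most $6n$ unidirectional morphs that preserve straight-line planarity. These morphs can be computed in $O(n^3)$ time.
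\end{theorem}

Call an edge \emph{contractible} if no triangle through it encloses a vertex. This property depends only on the embedding. We show that in any drawing, after a small perturbation, \emph{any} contractible edge can be made arbitrarily short by one unidirectional morph parallel to it. We also show that any morph of the contracted graph can carry this short edge along. Neither statement assumes anything about degrees, faces, or connectivity, so the two drawings never have to be made compatible. We contract the same edge in both and recurse. Components shrink to isolated vertices, and these are absorbed by contracting an added edge.

Several ingredients come from earlier work. The plan of contracting, recursing, and uncontracting is Cairns's. Angelini et al.~\cite{AFPR,Optimal} applied it to connected non-triangulated graphs, contracting special vertices of degree at most five. Morphing to a redrawing with the same $y$-coordinates is from~\cite{Optimal}. Chambers et al.~\cite{Torus} collapse an edge by a motion parallel to it, in equilibrium drawings of toroidal triangulations. Keeping the contracted vertex in a small sector at its neighbor is due to Barrera-Cruz, Haxell, and Lubiw~\cite{BHL}; see also~\cite{Optimal,Main,Torus}. Our contribution is to carry out both operations for an arbitrary contractible edge of an arbitrary plane graph, which makes the rest of the machinery unnecessary.

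Section~\ref{se:definitions} fixes terminology. Section~\ref{se:overview} states the two operations and derives Theorem~\ref{th:main} from them. They are established in Sections~\ref{se:contract} and~\ref{se:uncontract}, and Section~\ref{se:conclusion} concludes.

\section{Definitions and Preliminaries}\label{se:definitions}

Graphs are simple, and \emph{drawing} means straight-line planar drawing. Two drawings are \emph{equivalent} if an orientation-preserving homeomorphism of the plane takes one to the other. This is the hypothesis of Theorem~\ref{th:main}. A \emph{plane graph} is a graph with an equivalence class of drawings, and a drawing of a plane graph must belong to that class. The \emph{height} of a vertex is its $y$-coordinate. As in~\cite{Main}, we compute on a real RAM.

\smallskip\noindent\textbf{Morphs.}
We write $\morph{\Gamma_0,\Gamma_1}$ for the motion $(1-t)\Gamma_0+t\Gamma_1$, $0\le t\le 1$, and $\morph{\Gamma_0,\dots,\Gamma_k}$ for a concatenation of such motions. A \emph{step} is such a motion that is unidirectional and is planar at all times. A motion of a single vertex is always unidirectional.

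When studying one step we rotate the axes to make it horizontal. Heights are then constant and $x$-coordinates are affine in $t$. Hence \emph{the cross product $x_1y_2-x_2y_1$ of two horizontally moving vectors is affine in $t$}, and so is the signed area of a triangle. If such a quantity has the same sign at both ends of the step, it has that sign throughout.

\smallskip\noindent\textbf{Contractions.}
A \emph{triangle} is a $3$-cycle. It is \emph{empty} if no vertex lies inside it. An edge $uv$ of a plane graph $G$ is \emph{contractible} if all triangles containing it are empty. Shrinking $uv$ to a vertex, still called $u$, and merging the two remaining edges of each such triangle gives a plane graph $G/uv$.

Given a drawing $\Lambda$ of $G/uv$ and a vector $d\neq0$, let $\Lambda[d]$ be the straight-line placement of $G$ that puts $v$ at $\Lambda(u)+d$ and all other vertices as in $\Lambda$. We say that $d$ \emph{fits} $\Lambda$ if $\Lambda[\eps d]$ is a drawing of $G$ for all sufficiently small $\eps>0$.

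A drawing is \emph{generic for $u,v$} if, once the line $uv$ is rotated to be horizontal, $u$ and $v$ are the only two vertices of equal height.

\section{Overview of the Algorithm}\label{se:overview}

In both of the following theorems, $uv$ is a contractible edge of an $n$-vertex plane graph $G$.

\def\contraction{Let $\Gamma$ be a drawing of $G$ that is generic for $u,v$, and let $d=\Gamma(v)-\Gamma(u)$. In $O(n^2)$ time we can find a drawing $\Lambda$ of $G/uv$ such that $\morph{\Gamma,\Lambda[\eps d]}$ is a step for all sufficiently small $\eps>0$. In particular, $d$ fits $\Lambda$.}
\begin{theorem}\label{th:contract}\contraction\end{theorem}

\def\uncontraction{Let $\morph{\Lambda_0,\dots,\Lambda_k}$ be a morph of $G/uv$ with $k$ steps. Suppose that $d$ fits $\Lambda_0$ and $d'$ fits $\Lambda_k$. In $O((k+1)n)$ time we can find vectors $d_1,\dots,d_{k+1}$ such that, for all sufficiently small $\eps>0$,
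\[\morph{\Lambda_0[\eps d],\ \Lambda_1[\eps d_1],\ \dots,\ \Lambda_k[\eps d_k],\ \Lambda_k[\eps d_{k+1}],\ \Lambda_k[\eps d']}\]
is a morph of $G$ with $k+2$ steps.}
\begin{theorem}\label{th:uncontract}\uncontraction\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use induction on $n$. For $n=1$ one translation suffices, so let $n\ge2$.

\smallskip\noindent\textbf{Choosing the edge.}
Let $\Delta$ be a non-empty triangle with the fewest vertices inside, and let $U$ be the set of those vertices. If every triangle is empty, let $U$ be the set of all vertices. Every edge incident to a vertex of $U$ is contractible, because a triangle through a vertex inside $\Delta$ encloses fewer vertices than $\Delta$ does.

If some vertex of $U$ has an edge, let $v\in U$ have minimum positive degree, and let $u$ be a neighbor of $v$. Otherwise take any $v\in U$, and let $u$ be a corner of $\Delta$, or any other vertex if there is no $\Delta$.

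In each of the two drawings, use one step to move $v$ slightly, perpendicular to $uv$, so that the drawing becomes generic for $u,v$. This is possible because only finitely many directions of $uv$ are excluded. If $v$ is isolated, then $U$ consists of isolated vertices, so the segment $uv$ now crosses nothing. We add it as an edge to both drawings. They remain equivalent, and the new edge is contractible because it lies in no triangle.

\smallskip\noindent\textbf{Recursing.}
Apply Theorem~\ref{th:contract} to both drawings. We obtain two drawings of $G/uv$, with vectors $d$ and $d'$ that fit them. By induction these drawings are joined by a morph with $k\le6(n-1)$ steps. Theorem~\ref{th:uncontract} turns it into a morph of $G$ with $k+2$ steps. Adding the two perturbations and the two steps from Theorem~\ref{th:contract}, with a common small $\eps$, gives a morph from $\Gamma$ to $\Gamma'$ with $k+6\le6n$ steps.

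\smallskip\noindent\textbf{Running time.}
It suffices to spend $O(n^2)$ time on each level of the recursion. This is enough to list the $O(n)$ triangles, count the vertices inside each, and apply the two theorems. It remains to compute $\eps$.

First, $v$ has degree at most $6$. Indeed, if $U$ has $j\ge1$ non-isolated vertices, Euler's formula shows that at most $3j$ edges are incident to them. Planarity can only be lost when a vertex hits another vertex or a non-incident edge. Only the position of $v$ depends on $\eps$, so only the $O(n)$ possible collisions per step that involve $v$ or its edges need to be checked.

The direction of a step does not depend on $\eps$; take it to be horizontal. Whether a given collision occurs is determined by the signs, at the two ends of the step, of the coordinate differences and the signed area of the at most three vertices involved. Over all steps these are $O(n^2)$ affine functions of $\eps$. Any $\eps>0$ below all their positive roots gives the same signs as an arbitrarily small $\eps$, and therefore works. The size of each initial perturbation is found in the same way, also using the $O(n^2)$ cross products of $v-u$ with the other differences of vertices.
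\end{proof}

\section{Contracting an Edge in One Step}\label{se:contract}

\subsection{Drawing a Triangulation with Given Heights}

The next lemma is a form of the known fact that $y$-monotone drawings can be straightened~\cite{EFLN,PT,Biedl}. We include a short proof so that nothing is left to a citation. Its treatment of separating triangles is that of~\cite{PT,Biedl}. In place of their vertex removals we use a flip; flips also occur in a related argument of Dujmovi\'c et al.~\cite{Free}.

\begin{lemma}\label{le:heights}
Let $T$ be a maximal plane graph whose $n\ge3$ vertices are assigned distinct heights, so that every internal vertex has a higher and a lower neighbor. Then $T$ has a drawing with these heights, and it can be found in $O(n^2)$ time.
\end{lemma}

\begin{proof}
The highest and the lowest vertex lie on the outer face. Hence they are adjacent, and every other vertex has a higher and a lower neighbor. If $n\le4$, draw the outer triangle and put the internal vertex, if any, inside it at its height.

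Let $n\ge5$. Rank the vertices by height, and let the \emph{span} of an edge be the difference between the ranks of its ends. We use induction on $n$ and, for fixed $n$, downward induction on the total span.

In every face, including the outer one, let the vertex of middle height \emph{mark} its two edges on that face. Around a vertex other than the highest and the lowest, the neighbors switch at least twice between higher and lower. Such a vertex is thus the middle of at least two faces, and marks at least three different edges. This puts at least $3n-6$ marks on the $3n-6$ edges, and the edge from the lowest to the highest vertex has none. So some edge $pq$ is marked by both of its ends. We can therefore name its two faces $spq$ and $pqt$, where $s,p,q,t$ have increasing heights. Neither is the outer face, since neither contains both extreme vertices.

\emph{Suppose that $st$ is not an edge.} Replace $pq$ by $st$. The hypothesis still holds, because $p$ and $q$ are both adjacent to $s$ and $t$, and the total span has increased. Draw the new graph by induction. Then $p$ and $q$ lie on opposite sides of the line $st$, at heights between those of $s$ and $t$. So the segments $pq$ and $st$ cross, the quadrilateral $sptq$ is convex, and we can replace $st$ by $pq$ again.

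\emph{Suppose that $st$ is an edge.} Then $s,p,q,t$ form a $K_4$. As $n\ge5$, one of its triangles $\Delta$ has vertices on both sides. Split $T$ into an inner and an outer part, both including $\Delta$. The inner part satisfies the hypothesis, so its extreme vertices are corners of $\Delta$. Hence a corner with a higher or lower neighbor inside $\Delta$ also has one on $\Delta$, and the outer part satisfies the hypothesis too. Draw both parts by induction. The affine map taking one copy of $\Delta$ to the other preserves heights and orientation, so it inserts the inner drawing into the outer one.

For the running time, keep the original ranks throughout. A split partitions the internal edges between the two parts, and a flip increases the span of an internal edge. So there are $O(n^2)$ flips and $O(n)$ splits in all. With an adjacency matrix and a list of the doubly marked edges, a flip takes $O(1)$ time. A split, including setting up and gluing its parts, takes $O(n)$ time.
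\end{proof}

\subsection{The Contraction}

\reminder{th:contract}{\contraction}

\begin{proof}
Make $uv$ horizontal. Enclose $\Gamma$ in a triangle whose corners have new, distinct heights, and add straight edges until all faces are triangles~\cite{dBCKO}. Call the resulting plane graph $T$. It is used only within this proof.

We first make $uv$ contractible in $T$, by a subdivision like the one in~\cite[Section~4]{Main}. Suppose that $uvw$ is a non-empty triangle of $T$. Every triangle of $G$ through $uv$ is a face of $T$, so one of $uw$ and $vw$ is not in $G$. Subdivide that edge at a new height, and join the new vertex to the opposite corners of the two incident faces. Since $uvw$ was not a face, the new vertex is not adjacent to both $u$ and $v$. Thus $u$ and $v$ lose a common neighbor, and after $O(n)$ subdivisions $uv$ is contractible.

Now $T/uv$ is a maximal plane graph with distinct heights. Every internal vertex has a higher and a lower neighbor, because this holds in the drawing of $T$ and contracting $uv$ changes no height. Lemma~\ref{le:heights} gives a drawing $\Lambda^*$ of $T/uv$ with these heights. Let $\Lambda$ be its restriction to $G/uv$.

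For small $\eps$, every face of $T$ has its original orientation in $\Lambda^*[\eps d]$. For a face not containing $uv$, this follows by continuity from $\Lambda^*$. For the two faces containing $uv$, it holds because $d$ is horizontal and the third vertex has kept its height. The linear motion from the drawing of $T$ to $\Lambda^*[\eps d]$ is horizontal, so every face keeps its orientation at all times.

Consider the points where a horizontal line meets the vertices and non-horizontal edges of $T$. Two consecutive points bound a cross-section of an internal face, and the length of that cross-section is a constant positive multiple of the area of the face. So the points keep their order, and the motion is planar. Its restriction to $G$ is $\morph{\Gamma,\Lambda[\eps d]}$.
\end{proof}

\section{Uncontracting an Edge Throughout a Morph}\label{se:uncontract}

\reminder{th:uncontract}{\uncontraction}

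We show that the usable directions for $v-u$ form an interval, and then follow this interval through the morph.

\subsection{Admissible Directions}

Let $a_1,\dots,a_p$ be the other neighbors of $v$ in $G$, listed counterclockwise starting after $u$. Let $b_1,\dots,b_q$ be the other neighbors of $u$, listed counterclockwise starting after $v$. In a drawing $\Lambda$ of $G/uv$, one counterclockwise turn around $u$ meets the edges to $a_1,\dots,a_p,b_1,\dots,b_q$ in this order. Record their polar angles as real numbers
\begin{equation}\label{eq:order}
\alpha_1<\dots<\alpha_p\le\beta_1<\dots<\beta_q\le\alpha_1+2\pi .
\end{equation}
An equality holds exactly when an empty triangle was collapsed on the corresponding side of $uv$. If $p$ or $q$ is zero, the relations involving missing terms are dropped. In all cases two $\alpha$'s differ by less than $2\pi$, and so do two $\beta$'s. The angles are unique up to adding a common multiple of $2\pi$, and we let them vary continuously during a morph.

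Call $\theta$ \emph{admissible} for $\Lambda$ if
\begin{equation}\label{eq:admissible}
\alpha_i-\pi<\theta<\alpha_i+\pi\quad\text{for all }i,
\qquad
\beta_j-2\pi<\theta<\beta_j\quad\text{for all }j.
\end{equation}
A nonzero vector is admissible if one of its polar angles is. By the relations above, \emph{every lower bound in~\eqref{eq:admissible} is smaller than every upper bound}. So the admissible angles form a non-empty open interval. Its length is at most $2\pi$ unless $p=q=0$.

\begin{lemma}\label{le:admissible}
(a) A vector that fits $\Lambda$ is admissible for $\Lambda$.

(b) Let a drawing $\Lambda_t$ of $G/uv$ and a vector $d_t$ admissible for it vary continuously with $t\in[0,1]$. For all sufficiently small $\eps>0$, the placement $\Lambda_t[\eps d_t]$ is planar for every $t$.
\end{lemma}

\begin{proof}
(a) Let $\theta$ be a polar angle of the vector. Seen from $u$, no $a_i$ has direction $\theta+\pi$, or $va_i$ would contain $u$. No $b_j$ has direction $\theta$, or $ub_j$ would contain $v$. So we can measure the directions of the $a_i$ in $(\theta-\pi,\theta+\pi)$ and those of the $b_j$ in $(\theta,\theta+2\pi)$. Both sequences increase, by the cyclic orders at $v$ and $u$ as $\eps\to0$. No edge $ub_j$ points strictly into the angle between $uv$ and the segment $ua_i$, since it would cross $va_i$ for small $\eps$. Hence the measured angles are those of~\eqref{eq:order}, and they satisfy~\eqref{eq:admissible}.

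(b) By compactness, the following holds for all $t$ once $\eps$ is small. Vertices and edges whose images in $\Lambda_t$ are disjoint stay disjoint. Two edges that are adjacent in $G$, and are distinct edges in $G/uv$, keep a positive angle. It remains to compare $u$ and its edges with $v$ and its edges.

Let $\theta$ be an admissible angle of $d_t$. Since $|\alpha_i-\theta|<\pi$, the edge $va_i$ misses $u$, does not overlap $uv$, and as seen from $u$ covers just the directions from $\theta$ to $\alpha_i$. If $q\ge1$, then $\theta$ lies in the open interval $(\beta_q-2\pi,\beta_1)$, which contains the direction of no edge $ub_j$. By~\eqref{eq:order}, $\alpha_i$ lies in the closure of this interval. So $uv$ and $va_i$ can meet $ub_j$ only at a common endpoint.
\end{proof}

\subsection{Following the Morph}

\begin{lemma}\label{le:follow}
Let $\morph{\Lambda,\Lambda'}$ be a step of $G/uv$, and let $e$ be admissible for $\Lambda$. There is a vector $e'$ such that $e'-e$ is parallel to the direction of the step, and $e_t=(1-t)e+te'$ is admissible at time $t$ for every $t\in[0,1]$.
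\end{lemma}

\begin{proof}
Make the step horizontal, and let $\theta$ be an admissible angle of $e$. Modulo $\pi$, each bound in~\eqref{eq:admissible} is the direction of an edge of $G/uv$. An edge is horizontal either at all times or at none, so no bound moves onto or off a multiple of $\pi$. If $\theta$ is a multiple of $\pi$, we can therefore take $e'=e$.

Otherwise $\theta$ lies in an interval $J=(m\pi,(m+1)\pi)$ with $m$ an integer. In $\Lambda'$ the lower bounds are still less than $(m+1)\pi$, and the upper bounds are still greater than $m\pi$. Since every lower bound is less than every upper bound, some $\theta'\in J$ is admissible for $\Lambda'$. Let $e'$ be the vector with angle $\theta'$ and the same $y$-component as $e$.

The angle of $e_t$ stays in $J$, so it could only reach a bound that lies in $J$. For such a bound, the cross product of $e_t$ with the corresponding edge has the same sign at $t=0$ and $t=1$. Being affine in $t$, it never vanishes, and the bound is never reached.
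\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uncontract}]
By Lemma~\ref{le:admissible}(a), $d$ is admissible for $\Lambda_0$ and $d'$ is admissible for $\Lambda_k$. Starting from $d_0=d$, apply Lemma~\ref{le:follow} to each step in turn to obtain $d_1,\dots,d_k$. Both $d_k$ and $d'$ are admissible for $\Lambda_k$, so they have admissible angles that differ by less than $2\pi$. Let $d_{k+1}$ be a vector whose angle is midway between these two. The linear motions from $d_k$ to $d_{k+1}$ and from $d_{k+1}$ to $d'$ each turn by less than $\pi$, so they pass only through admissible vectors.

By Lemma~\ref{le:admissible}(b), all $k+2$ motions of $G$ are planar when $\eps$ is small. For $i\le k$, the displacement of $v$ in the $i$th motion is that of $u$ plus $\eps(d_i-d_{i-1})$, so it is parallel to the direction of the $i$th step. In the last two motions only $v$ moves. Thus all $k+2$ motions are steps. Storing each angle as a vector and a number of full turns, we find each $d_i$ in $O(n)$ time.
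\end{proof}

\section{Conclusion}\label{se:conclusion}

Every plane graph can be morphed by contracting its edges one at a time, at a cost of six unidirectional steps per vertex. The number of steps is optimal up to a constant factor by the lower bound of~\cite{Main}. We have aimed at a simple proof and have not tried to match the running time of~\cite{Klemz}. Like other contraction methods, ours brings vertices very close together. It does not address the question, raised in~\cite{Main}, of morphing in polynomially many steps with logarithmically many bits per coordinate.

\end{document}
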